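# Identifying counterfactual distributions in Markov equivalence classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient graphical conditions for identifying the joint distribution of counterfactual variables, nested or not, when the causal graph is known only up to Markov equivalence. The conditions cover maximally oriented partially directed acyclic graphs (MPDAGs), which allow background knowledge, and partial ancestral graphs (PAGs), which allow latent confounding. Our criterion extends the bucket decomposition of Perković (2020) to several hypothetical worlds and comes with an identification formula. It can be checked in polynomial time for any fixed depth of nesting, which includes the effect of treatment on the treated and natural direct and indirect effects. For unrestricted depth, deciding identifiability is coNP-complete.

## 1 INTRODUCTION

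Many causal questions involve more than one hypothetical world. The effect of treatment on the treated depends on the joint distribution of the potential outcome $Y(x)$ and the observed treatment $X$. Natural direct and indirect effects depend on the nested counterfactual $Y(x,M(x'))$ (Pearl, 2001).

Identification of such quantities is well understood when the causal graph is known. The main results are the recanting witness and recanting district criteria (Avin et al., 2005; Shpitser, 2013), the edge g-formula (Shpitser and Tchetgen Tchetgen, 2016), and the algorithms of Shpitser and Pearl (2008), Malinsky et al. (2019) and Correa et al. (2021).

Conditional independences in the data, however, determine only an equivalence class of graphs. The complete identification results for such classes concern a single intervention. For MPDAGs, they cover total effects (Perković, 2020), conditional effects (LaPlante and Perković, 2025) and transported effects (Teh, 2026). For PAGs, they cover total and conditional effects (Jaber et al., 2019, 2022) and selection bias (Chen and Mooij, 2026).

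Less is known about counterfactuals. Zuo et al. (2022) study counterfactual fairness in MPDAGs, and Rossetto and Antonucci (2026) bound counterfactual probabilities under causal orders. Yang et al. (Report R-153) parameterize the models represented by a PAG with neural networks that can express their counterfactual distributions. To our knowledge, no complete graphical criterion for counterfactual distributions is available for either class of graphs.

In this paper, we give such a criterion for both classes (Theorems 3.3 and 3.5) and determine the complexity of checking it (Theorem 3.6). The idea comes from Perković (2020), who builds on Jaber et al. (2018). She groups nodes joined by undirected edges into *buckets*, orders the buckets, and obtains one factor per bucket that does not depend on the unknown orientations. We show that buckets are also the units that cannot be shared between conflicting worlds: each bucket must receive one version of each of its parents. In an MPDAG, this is sufficient, provided that no edge inside a bucket carries an intervention. In a PAG, three further conditions on the graph of buckets are needed.

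We compare our results to identification in a single graph in Section 4. Proofs that are not in the main text are in the Appendix.

## 2 PRELIMINARIES

Capital letters denote nodes and their random variables, and bold letters denote sets of nodes. All graphs have node set $\mathbf V$, with $|\mathbf V|=n$.

**Mixed Graphs And Districts.** An *acyclic directed mixed graph* (ADMG) has directed and bidirected edges and no directed cycle. A *bow* is an edge $A\leftrightarrow B$ that is present together with $A\to B$, and we call $B$ its *head*. A *district* is a maximal set connected by bidirected edges. The subgraph of $G$ induced by $\mathbf C$ is $G[\mathbf C]$. Every node is its own ancestor and descendant. We write $A\ast\!\!\to B$ for an edge that is either $A\to B$ or $A\leftrightarrow B$.

**Collider Paths.** On a *collider path*, both edges at every interior node point into that node. A walk with this property can be shortened to such a path. A collider path is *inducing* if each interior node is an ancestor of an endpoint. Single edges count as inducing paths.

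**Ancestral Graphs.** The *maximal ancestral graph* (MAG) of an ADMG joins two nodes if an inducing path does. The edge is $A\to B$ if $A$ is an ancestor of $B$, and it is bidirected if neither node is an ancestor of the other. An ADMG and its MAG have the same m-separations. A MAG is *ancestral*: if $A\ast\!\!\to B$, then $B$ is not an ancestor of $A$ (Richardson and Spirtes, 2002).

An edge $A\to B$ of a MAG is *visible* if some collider path starts at a node not adjacent to $B$, ends with an arrowhead at $A$, and has only parents of $B$ as interior nodes (Zhang, 2008a).

**$\mathcal G$ And $[\mathcal G]$.** Throughout, $\mathcal G$ is one of the following.

- An MPDAG (Meek, 1995), such as a completed partially directed acyclic graph (CPDAG). Then $[\mathcal G]$ is the nonempty set of directed acyclic graphs (DAGs) that it represents.
- The PAG of a Markov equivalence class of MAGs without selection bias (Zhang, 2008b). Then $[\mathcal G]$ is the set of all ADMGs whose MAG is in that class.

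In a PAG, we write $A\circ\!\!\to B$ as $A\to B$, and we call an edge with two circle marks *undirected*. This is only notation and does not change $[\mathcal G]$.

**Completions.** A *completion* of an MPDAG is a DAG in $[\mathcal G]$. A completion of a PAG is obtained by orienting its undirected edges so that they form a DAG without unshielded colliders. Completions belong to $[\mathcal G]$ (Lemma A.2).

**Buckets.** A *bucket* is a connected component of the undirected edges of $\mathcal G$. The set $\mathrm{Pa}(\mathbf B)$ consists of the nodes outside a bucket $\mathbf B$ with a directed edge into $\mathbf B$. Each of them is a parent of every node of $\mathbf B$ (Lemma A.1).

The *bucket graph* $\mathcal H$ has the buckets as nodes. It contains $\mathbf A\to\mathbf B$, or $\mathbf A\leftrightarrow\mathbf B$, if $\mathcal G$ has such an edge between their members. We fix a topological order of $\mathcal H$ and identify a set of buckets with its union.

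**Causal Models.** A *model* compatible with an ADMG $G$ has equations $V=f_V(\mathrm{Pa}(V,G),U_V)$ and finite state spaces. The noise variables of two disjoint node sets are independent whenever no bidirected edge joins the sets. We assume that the observational distribution $f$ is strictly positive.

**Worlds And Labels.** We are given a finite list of *worlds*. A world $w$ assigns to some of the nodes either a constant or an earlier world. The counterfactual $V_w$ equals

- $c$, if $w$ assigns the constant $c$ to $V$;
- $V_{w'}$, if $w$ assigns the world $w'$ to $V$;
- $f_V(\mathrm{Pa}(V,G)_w,U_V)$, if $V$ is unassigned in $w$.

Following the assignments of $V$ from $w$ leads to a constant or to a world in which $V$ is unassigned. We denote the result by $r(V,w)$. The *label* $\ell(V,w)$ is $r(V,w)$ if this is a constant, and is the symbol $\star$ otherwise. Neither $r$ nor $\ell$ depends on the graph.

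**Queries.** A *query* is a list of pairs $(Y_1,u_1),\dots,(Y_m,u_m)$, where $u_j$ is a world. Without loss of generality, $Y_j$ is unassigned in $u_j$. The target is the joint distribution of $\mathcal Y=((Y_j)_{u_j})_{j\le m}$. The *depth* is the largest number of steps in a chain of worlds, each of which refers to the next. Thus $(Y(x),X)$ has depth 0, and $Y(x,M(x'))$ has depth 1.

**Routes.** A *route* in a graph is a sequence $(V_k,w_k),\dots,(V_0,w_0)$, $k\ge0$, such that $(V_0,w_0)$ is in the query, each $V_{i+1}\to V_i$ is an edge, and each $w_{i+1}=r(V_{i+1},w_i)$ is a world. The pair $(V_k,w_k)$ and the node $V_k$ are then *active*. An edge $Z\to V$ is *cut* if $\ell(Z,w)\neq\star$ for some active pair $(V,w)$.

A pair is *possibly active* if it is active in some completion. We write $\mathbf D$ for the union of the buckets that contain the node of a possibly active pair.

## 3 RESULTS

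**Definition 3.1 (Identifiability).** A query is *identifiable* in $\mathcal G$ if any two models that are compatible with members of $[\mathcal G]$, and have the same observational distribution, give the same distribution of $\mathcal Y$. The state spaces may be any finite sets that contain the constants of the query.

Suppose that some terms of the query are observed variables. Their distribution is known and positive. Hence, the distribution of the other terms given these observations is identifiable exactly when the query is.

### 3.1 A NECESSARY CONDITION FOR IDENTIFICATION

**Proposition 3.2.** *If a query is identifiable in an MPDAG or PAG $\mathcal G$, then the following hold.*

**(C1)** *No edge between two nodes of the same bucket is cut in any completion.*

**(C2)** *For each bucket $\mathbf B\subseteq\mathbf D$ and each $Z\in\mathrm{Pa}(\mathbf B)$, the label $\ell(Z,w)$ is the same for all possibly active pairs $(V,w)$ with $V\in\mathbf B$.*

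We denote the common label in (C2) by $\lambda(Z,\mathbf B)$. If it is $\star$, then $Z\in\mathbf D$. We call a bucket that violates (C2) *recanting*.

### 3.2 IDENTIFICATION FORMULA FOR MPDAGS

Without latent variables, these two conditions are also sufficient. Below, $\sum_{\mathbf d\sim\mathbf y}$ is the sum over the values $\mathbf d$ of $\mathbf D$ with $d_{Y_j}=y_j$ for all $j$.

**Theorem 3.3 (Counterfactual identification in MPDAGs).** *A query is identifiable in an MPDAG $\mathcal G$ if and only if (C1) and (C2) hold. In that case,*

$$P(\mathcal Y=\mathbf y)=\sum_{\mathbf d\sim\mathbf y}\ \prod_{\mathbf B\subseteq\mathbf D} f\big(\mathbf d_{\mathbf B}\mid \mathrm{pa}^{\lambda}(\mathbf B)\big),\tag{1}$$

*where $\mathrm{pa}^\lambda(\mathbf B)$ sets each $Z\in\mathrm{Pa}(\mathbf B)$ to $\lambda(Z,\mathbf B)$ if this is a constant, and to $d_Z$ otherwise.*

### 3.3 IDENTIFICATION FORMULA FOR PAGS

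In a PAG, a directed edge may hide confounding. We first single out the edges of $\mathcal H$ for which this can happen.

**Definition 3.4 (Weak edge).** An edge $\mathbf A\to\mathbf B$ of $\mathcal H$ is *visible* if $\mathcal G$ has a path $Z\ast\!\!\to K_1\leftrightarrow\dots\leftrightarrow K_k$, $k\ge1$, such that $K_k\in\mathbf A$, the nodes $K_1,\dots,K_{k-1}$ are in $\mathrm{Pa}(\mathbf B)$, and $Z$ is neither in $\mathbf B$ nor adjacent to a node of $\mathbf B$. Otherwise the edge is *weak*, written $\mathbf A\rightsquigarrow\mathbf B$.

If $\mathbf A\rightsquigarrow\mathbf B$, then $\mathrm{Pa}(\mathbf A)\subseteq\mathrm{Pa}(\mathbf B)$ (Lemma C.1). The three further conditions are as follows.

**(C3)** Whenever $\mathbf A\rightsquigarrow\mathbf B\subseteq\mathbf D$, we have $\lambda(Z,\mathbf B)=\star$ for $Z\in\mathbf A\cap\mathrm{Pa}(\mathbf B)$, and $\lambda(Z,\mathbf B)=\lambda(Z,\mathbf A)$ for $Z\in\mathrm{Pa}(\mathbf A)$.

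**(C4)** For each district $\mathbf S$ of $\mathcal H[\mathbf D]$ and each node $Z$, all buckets of $\mathbf S$ that have $Z$ as a parent give it the same label. If $Z\in\mathbf S$, this label is $\star$.

**(C5)** No district $\mathbf S$ of $\mathcal H[\mathbf D]$ is strictly contained in a bidirected-connected set $\mathbf F$ of buckets in which every bucket outside $\mathbf S$ has a child in $\mathbf F$.

Condition (C4) is the recanting district criterion for buckets. Condition (C5) excludes a hedge (Shpitser and Pearl, 2006; Jaber et al., 2019).

A set of buckets $\mathbf C$ is *closed* if $\mathbf A\rightsquigarrow\mathbf B\subseteq\mathbf C$ implies $\mathbf A\subseteq\mathbf C$. We write $\mathbf F^\circ$ for the smallest closed set containing $\mathbf F$. These sets play the role of the regions of Jaber et al. (2019). By (C3), $\mathbf D$ is closed.

Let $Q[\mathbf C]$ be the function $\mathbf v\mapsto f(\mathbf v_{\mathbf C}\mid do(\mathbf v_{\mathbf V\setminus\mathbf C}))$. Let $q_{\mathbf C,\mathbf B}$ be the conditional distribution, computed from $Q[\mathbf C]$, of the bucket $\mathbf B$ given the earlier buckets of $\mathbf C$.

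> **Algorithm 1.** *Input:* a district $\mathbf S$ of $\mathcal H[\mathbf D]$.
>
> 1. Set $\mathbf C=\mathbf V$ and $Q[\mathbf C]=f$.
> 2. Replace $\mathbf C$ by the ancestors of $\mathbf S$ in $\mathcal H[\mathbf C]$, and marginalize $Q[\mathbf C]$ to this set.
> 3. Let $\mathbf F$ be the district of $\mathcal H[\mathbf C]$ that contains $\mathbf S$. Set $Q[\mathbf F^\circ]=\prod_{\mathbf B\subseteq\mathbf F^\circ}q_{\mathbf C,\mathbf B}$, and replace $\mathbf C$ by $\mathbf F^\circ$.
> 4. Repeat lines 2 and 3 until neither changes $\mathbf C$.
> 5. If $\mathbf F=\mathbf S$, return $Q[\mathbf S^\circ]$. Otherwise, fail.

Given $\mathbf d$ and $\mathbf S$, define a value $\mathbf v^{\mathbf S}$ of $\mathbf V$ as follows. If the buckets of $\mathbf S$ give $Z$ a constant label, set $Z$ to that constant. Set every other node $Z\in\mathbf D$ to $d_Z$, and set the remaining nodes arbitrarily.

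**Theorem 3.5 (Counterfactual identification in PAGs).** *A query is identifiable in a PAG $\mathcal G$ if and only if (C1)–(C5) hold. In that case, Algorithm 1 succeeds for every district $\mathbf S$ of $\mathcal H[\mathbf D]$, and*

$$P(\mathcal Y=\mathbf y)=\sum_{\mathbf d\sim\mathbf y}\ \prod_{\mathbf S}\ \prod_{\mathbf B\subseteq\mathbf S} q_{\mathbf S^\circ,\mathbf B}(\mathbf v^{\mathbf S}).\tag{2}$$

### 3.4 CHECKING THE CONDITIONS

There may be exponentially many completions, but at fixed depth only polynomially many need to be examined. In the next theorem, each world is listed once in the input and may be referred to many times.

**Theorem 3.6.** *For queries of depth $\delta$, identifiability in an MPDAG or PAG can be decided in time $n^{2\delta+O(1)}$ times a polynomial in the size of the query. Without a bound on the depth, the problem is coNP-complete, even if $\mathcal G$ is a complete undirected CPDAG or PAG.*

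### 3.5 EXAMPLES

**Example 3.7.** In this example, the effect of treatment on the treated is identifiable although the treatment has an undirected edge. Consider the MPDAG with edges $R\to X\to Y$, $R\to Y$ and $X-V-R$, and the query $(Y(x),X)$. The buckets are $\{R,V,X\}$ and $\{Y\}$. An edge inside the first bucket could be cut only in a completion with $X\to V\to R$, which would create a cycle. So (C1) and (C2) hold, and (1) gives

$$P(Y(x)=y,\,X=x')=\sum_{r} f(x',r)\,f(y\mid x,r).$$

**Example 3.8.** In this example, one additional variable makes a natural effect identifiable. Consider the PAG of the DAG with edges $Z_1\to X\leftarrow Z_2$, $X\to M\to Y$ and $X\to Y$. The edge between $M$ and $Y$ is undirected. For $x\ne x'$, the query $Y(x,M(x'))$ makes the bucket $\{M,Y\}$ recanting. Hence it is not identifiable, although $f(m,y\mid do(x))$ is.

Now add a node $R$ and the edge $R\to M$ to the DAG. In the new PAG, $M\to Y$ is visible and $\mathbf D=\{R,M,Y\}$. The only weak edge into $\mathbf D$ is $\{R\}\rightsquigarrow\{M\}$. All five conditions hold, and (2) simplifies to

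$$P\big(Y(x,M(x'))=y\big)=\sum_{r,m}f(r)\,f(m\mid x',r)\,f(y\mid x,m).$$

This holds for every pattern of latent confounding that the PAG allows.

### 3.6 PROOF OF THEOREMS 3.3 AND 3.5

Necessity is proved in Appendices B and C. Here we prove sufficiency.

Fix a model. It is compatible with a graph $G$ that is a completion $L$ in the MPDAG case, and a completion $L$ with added bows in the PAG case (Lemma C.2). Refine the order of the buckets to a topological order of $L$.

Let $V$ belong to a bucket $\mathbf B\subseteq\mathbf D$, and let $Z$ be a parent of $V$ in $L$. Put $\lambda(Z,V)=\star$ if $Z\in\mathbf B$, and $\lambda(Z,V)=\lambda(Z,\mathbf B)$ otherwise. Define $\tilde V$ recursively by evaluating $f_V$ with each parent $Z$ set to $\tilde Z$ if $\lambda(Z,V)=\star$, and to the constant $\lambda(Z,V)$ otherwise.

By (C1), (C2) and induction along the order, $V_w=\tilde V$ for every pair $(V,w)$ that is active in $L$. It therefore suffices to show that the products in (1) and (2) equal $P(\tilde{\mathbf D}=\mathbf d)$.

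*MPDAGs.* The noise variables are independent. So $P(\tilde{\mathbf D}=\mathbf d)$ is the product of the factors $f(v\mid\mathrm{pa}(v,L))$, $V\in\mathbf D$, with the constant labels substituted.

Before substitution, the factors of a bucket $\mathbf B$ multiply to the conditional distribution of $\mathbf B$ given the earlier buckets. This product involves the earlier buckets only through $\mathrm{Pa}(\mathbf B)$, so it equals $f(\mathbf b\mid\mathrm{pa}(\mathbf B))$. All factors of $\mathbf B$ undergo the same substitution, which gives (1).

*PAGs.* We first show the following.

($\dagger$) If $A\to B$ is invisible in $L$ and $A,B\in\mathbf D$, then $\lambda(A,B)=\star$. Moreover, every parent $Z$ of $A$ is a parent of $B$, and $\lambda(Z,B)=\lambda(Z,A)$.

Indeed, $Z$ is adjacent to $B$ by invisibility, and so it is a parent of $B$. By Lemma C.1(a), $A$ and $B$ lie in one bucket or in two buckets joined by a weak edge. The claims about labels follow from the definition of $\lambda$ in the first case, and from (C3) in the second.

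Fix $V\in\mathbf D$, and let $\mathbf S$ be the district of $\mathcal H[\mathbf D]$ that contains it. Let $\mathbf D_{\le V}$ consist of $V$ and the earlier nodes of $\mathbf D$, and let $\mathbf T$ be the district of $V$ in $G[\mathbf D_{\le V}]$. By Lemma C.4, each $A\in\mathbf T$ starts a path $A=A_0\to\dots\to A_k\in\mathbf S$, $k\geq 0$, of invisible edges inside $\mathbf T$.

By ($\dagger$), each parent $Z$ of $A$ is a parent of $A_k$ with the same label. By (C4), $v^{\mathbf S}_Z$ therefore equals $d_Z$ if $\lambda(Z,A)=\star$, and equals $\lambda(Z,A)$ otherwise. We also have $v_A^{\mathbf S}=d_A$, because either $A\in\mathbf S$, or $A$ is a parent of $A_1\in\mathbf T$ with label $\star$.

The probability of $\tilde{\mathbf D}_{\le V}=\mathbf d_{\le V}$ factorizes over the districts of $G[\mathbf D_{\le V}]$. By the previous paragraph, the factor of $\mathbf T$ is $Q[\mathbf T](\mathbf v^{\mathbf S})$. No other factor involves $d_V$. Hence,

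$$P(\tilde V=d_V\mid\tilde{\mathbf D}_{<V}=\mathbf d_{<V})=\frac{Q[\mathbf T]}{\sum_vQ[\mathbf T]}(\mathbf v^{\mathbf S}).$$

By Lemma A.4, these ratios multiply over a bucket $\mathbf B\subseteq\mathbf S$ to $q_{\mathbf D,\mathbf B}(\mathbf v^{\mathbf S})$. By Lemma C.5, $q_{\mathbf D,\mathbf B}=q_{\mathbf S^\circ,\mathbf B}$. By Lemma C.6, Algorithm 1 computes $Q[\mathbf S^\circ]$ from $f$. This gives (2). ∎

## 4 COMPARISON TO IDENTIFICATION IN A SINGLE GRAPH

With one world, (C2) always holds, and our theorems concern the total effects treated by Perković (2020) and Jaber et al. (2019). If $\mathcal G$ is a DAG, the buckets are single nodes. Then (C2) is the recanting witness criterion and (1) is the edge g-formula.

One might try to handle a class by applying a criterion for known graphs to each member. Apart from its cost, this is valid for only one of our two classes.

**Proposition 4.1.** *A query is identifiable in a PAG if and only if it is identifiable in each member of $[\mathcal G]$ separately. The same statement is false for MPDAGs.*

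**Proof.** If a query is not identifiable in a PAG, then one of (C1)–(C5) fails. The proof of Lemma C.7 then gives two disagreeing models that are compatible with the same member. The converse is immediate.

For MPDAGs, take $X\to M$, $X\to Y$ and $M-Y$. The distribution of $Y(x,M(x'))$ is $\sum_m f(m\mid x')f(y\mid x,m)$ in one member and $f(y\mid x)$ in the other. ∎

## 5 DISCUSSION

We characterized the counterfactual distributions that are identifiable from an MPDAG or a PAG, and gave a formula for each of them. In both cases, the criterion is read from the buckets and the labels they give their parents.

Our notion of identifiability concerns a whole joint distribution, over arbitrary finite state spaces. Individual probabilities can be identifiable when the distribution is not, as $P(Y(x)=y,X=x)=f(x,y)$ shows. Restricting a treatment to two values can also identify more. We do not characterize these cases. We also leave open conditioning on counterfactuals whose own distribution is not identifiable, and PAGs with selection bias or background knowledge.

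## A EXISTING RESULTS

**Lemma A.1** (Perković, 2020, Lemma 3.5 and the proof of Lemma C.2; Zhang, 2006, Lemma 3.3.2; Jaber et al., 2018). *Let $Z$ lie outside a bucket $\mathbf B$. If $Z\to B$ for some $B\in\mathbf B$, then $Z\to B$ for all $B\in\mathbf B$, and likewise for $Z\leftrightarrow B$. The graph $\mathcal H$ has no directed cycle. In a PAG, every edge inside a bucket is undirected.*

**Lemma A.2** (Zhang, 2008b, Theorem 2; Zhang and Spirtes, 2005, Proposition 2). *Every completion of a PAG is a MAG in its class. The undirected edges form a chordal graph, so each node has no parent in its own bucket in some completion. For each MAG in the class, some completion contains all of its directed edges.*

**Lemma A.3** (Meek, 1995; Chickering, 1995). *Each undirected edge of an MPDAG takes both orientations in $[\mathcal G]$. Any two members are connected within $[\mathcal G]$ by a sequence of reversals of covered edges. Here $A\to B$ is covered if $\mathrm{Pa}(B)=\mathrm{Pa}(A)\cup\{A\}$.*

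**Lemma A.4** (Tian and Pearl, 2002). *In a model compatible with $G$, the function $Q[\mathbf C]\ge f$ is positive and depends only on $\mathbf C$ and its parents. If $\mathbf A\subseteq\mathbf C$ contains all its ancestors in $G[\mathbf C]$, then $Q[\mathbf A]$ is a marginal of $Q[\mathbf C]$. In a topological order, the conditional of $V$ given $\mathbf C_{<V}$ under $Q[\mathbf C]$ is $Q[\mathbf T]/\sum_vQ[\mathbf T]$, where $\mathbf T$ is the district of $V$ in $G[\mathbf C_{\le V}]$.*

**Lemma A.5** (Richardson and Spirtes, 2002, Theorem 4.2). *Two nonadjacent nodes of a MAG are m-separated by the set of their other ancestors.*

## B PROOFS FOR SECTIONS 3.1 AND 3.2

In this section, addition is modulo 2. All noise bits are independent. Those called $U$ are uniform, and those called $N$ equal 1 with probability $1/3$. Variables whose equations are not given are independent uniform bits. The parity constructions follow Shpitser and Pearl (2006).

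**Lemma B.1.** *Let $(V_j,w_j)$, $j\le k$, start routes that are present in both $G_1,G_2\in[\mathcal G]$. Assign a bit to each constant. Suppose that two binary models compatible with $G_1$ and $G_2$ have the same positive observational distribution, but different distributions of $((V_j)_{w_j})_{j\le k}$. Then the query is not identifiable.*

**Proof.** Extend both models in the same way. For route $j$, give each node after the first a new bit. The new bit of the second node is the original bit of $V_j$ plus a fresh copy of $N$. Each later new bit is the preceding new bit plus a fresh copy of $N$.

Also give every variable an independent uniform coordinate with enough values. Identify the constants with distinct states whose original bits are the assigned ones. The observational distribution is multiplied by the same positive kernel in both models.

By the definition of a route, the query term at the end of route $j$ has a coordinate equal to $(V_j)_{w_j}$ plus noise. These noise terms are independent and not uniform, so adding them is injective on distributions. Hence the distributions of $\mathcal Y$ differ. ∎

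**Lemma B.2.** *A query is not identifiable if some $G\in[\mathcal G]$ contains one of the following obstructions.*

(i) *A path $V_1\leftrightarrow\dots\leftrightarrow V_k$, $k\ge1$, of active nodes, active pairs $(V_1,w)$ and $(V_k,w')$, and a common parent $Z$ of $V_1$ and $V_k$ outside the path, with $\ell(Z,w)\ne\ell(Z,w')$.*

(ii) *Bidirected-connected sets $\mathbf T\subsetneq\mathbf F$, an active pair $(V,w_V)$ for each $V\in\mathbf T$, and a child $h(A)\in\mathbf F$ of each $A\in\mathbf F\setminus\mathbf T$, such that the recursion $w_A=r(A,w_{h(A)})$ reaches a constant.*

**Proof.** In each case we give two models, indexed by $\theta\in\{0,1\}$, and apply Lemma B.1.

(i) Choose the bits of the constants so that $Z_w+Z_{w'}$ is either uniform or identically 1.

For $k=1$, let $V_1=U+\theta ZU'$. The observational distribution is uniform for both values of $\theta$. The sum $(V_1)_w+(V_1)_{w'}$ is identically zero only for $\theta=0$.

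For $k\ge2$, put a bit $U_e$ on each edge $e$ of the path, and let $V_i=\sum_{e\ni V_i}U_e$. Add $N+\theta Z$ to $V_1$, and add $\theta Z$ to $V_k$. Given $Z$, the observed $V_i$ are uniform subject to having sum $N$, for both values of $\theta$. The sum of the corresponding active counterfactuals is $N+\theta(Z_w+Z_{w'})$, whose distribution depends on $\theta$.

(ii) Take a bidirected spanning tree of $\mathbf F$ that contains a spanning tree of $\mathbf T$, and put a bit $U_e$ on each of its edges. For $\theta=1$, let

$$A=\sum_{e\ni A}U_e+\sum_{A':\,h(A')=A}A',\qquad A\in\mathbf F,$$

and add $N$ to one node of $\mathbf T$. For $\theta=0$, the nodes of $\mathbf T$ instead use only the tree edges inside $\mathbf T$, with the same $N$.

In both models, the map from the noise bits to the values on $\mathbf F$ is a bijection, and $\sum_{V\in\mathbf T}V=N$. Hence the observational distributions are equal and positive.

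For $\theta=0$, we have $\sum_{V\in\mathbf T}V_{w_V}=N$. Let $\mathbf F'$ consist of $\mathbf T$ and the nodes to which the recursion gives a world, so that $\mathbf F'\ne\mathbf F$. For $\theta=1$, the same sum equals $N$, plus a constant, plus all $U_e$ for which $e$ has exactly one endpoint in $\mathbf F'$. There is such an edge, so the sum is uniform. ∎

**Proof of Proposition 3.2 for MPDAGs.** Assume that the query is identifiable. By Lemma B.2(i) with $k=1$, all active pairs $(V,w)$ at a node $V$ of a completion give the same label to each parent $Z$. We call this the label of the edge $Z\to V$.

Let $L$ and $L'$ be completions that differ by reversing a covered edge $A\to B$ of $L$. Let $\mathbf P$ be the set of common parents of $A$ and $B$. (Teh, 2026, also compares such pairs of DAGs, for transportability.)

*Step 1. If $B$ is active in $L$, then $A\to B$ has label $\star$. Moreover, $Z\to A$ and $Z\to B$ have the same label for each $Z\in\mathbf P$.*

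A route from $(B,w)$ in $L$ is also a route in $L'$, so we can apply Lemma B.1. Suppose that $A\to B$ is cut. Take $B=A+N$ in $L$ and $A=B+N$ in $L'$. The observational distributions agree, but $B_w$ is uniform only in the second model.

So $w'=r(A,w)$ is a world. Suppose that $\ell(Z,w)\ne\ell(Z,w')$, and choose bits so that $Z_w$ and $Z_{w'}$ have different distributions. In $L$, take $A=Z+N$ and $B=A+N'$. In $L'$, take $B=Z+N+N'$, and use fresh noise to draw $A$ from its conditional distribution given $(Z,B)$ in the first model. Then $B_w$ equals $Z_{w'}+N+N'$ in one model and $Z_w+N+N'$ in the other, a contradiction.

*Step 2. Let $\mathbf N$ be the set of nodes that are active when the edge between $A$ and $B$ is deleted. Every active node of $L$ other than $A$ is in $\mathbf N$. If $A$ is active in $L$ and $A\notin\mathbf N$, then $B\in\mathbf N$.*

Use backward induction in a topological order of $L$. An active node $Z$ is a query node or has an edge with label $\star$ to an active node $V$. If $V\in\mathbf N$ and the edge is not $A\to B$, then $Z\in\mathbf N$. If the edge is $A\to B$, then $B\in\mathbf N$ by induction. Otherwise, $V=A\notin\mathbf N$ and $B\in\mathbf N$. Then $Z\to B$ has label $\star$ by Step 1, so $Z\in\mathbf N$.

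Steps 1 and 2 also hold for $L'$, with $A$ and $B$ exchanged. Apart from the reversed edge, each edge into a node of $\mathbf N$ has the same label in $L$ and $L'$.

*Step 3.* Fix a bucket $\mathbf B$, a node $Z$ and a label $a$, where $a\ne\star$ if $Z\in\mathbf B$. Let $\Gamma(L)$ be the set of active $V\in\mathbf B$ for which $L$ has an edge $Z\to V$ with label $a$. Let $\Delta(L)$ be the set of descendants of $\Gamma(L)$ in $L$.

By Step 2, $\Gamma(L)$ and $\Gamma(L')$ agree outside $\{A,B\}$. Suppose that $Z\in\mathbf P$ and that some node of $\mathbf N\cap\mathbf B\cap\{A,B\}$ has label $a$ on its edge from $Z$. Then $A\in\Gamma(L)$ and $B\in\Gamma(L')$ by Step 1. In all other cases, Steps 1 and 2 show that neither set meets $\{A,B\}$.

The descendants of $A$ in $L$ are the descendants of $B$ in $L'$. Any other node has the same descendants in both graphs, and these include both or neither of $A$ and $B$. Hence $\Delta(L)=\Delta(L')$, and this set contains both or neither of $A$ and $B$. By Lemma A.3, $\Delta$ is the same in all completions and is a union of buckets.

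Now suppose that $\Gamma$ is nonempty in some completion. Then $\mathbf B\subseteq\Delta$. Fix any completion $L_0$, and let $V$ be the first node of $\mathbf B$ in a topological order of $L_0$. Since $V\in\Delta$, we have $V\in\Gamma(L_0)$. So $Z$ is a parent of $V$ and cannot lie in $\mathbf B$, which proves (C1). Also, $a$ must be the label of $Z\to V$ in $L_0$, which proves (C2). ∎

## C PROOFS FOR SECTION 3.3

In this section, $\mathcal G$ is a PAG. A *witness* is a path that shows an edge to be visible.

**Lemma C.1.** *Let $A\to B$ be an edge of a completion $L$, with $A$ in the bucket $\mathbf A$ and $B$ in the bucket $\mathbf B$.*

(a) *If $A\to B$ is invisible in $L$, then $\mathbf A=\mathbf B$ or $\mathbf A\rightsquigarrow\mathbf B$.*

(b) *The converse holds if $A$ has no parent in $\mathbf A$ in $L$.*

(c) *If $\mathbf A\rightsquigarrow\mathbf B$, then $\mathrm{Pa}(\mathbf A)\subseteq\mathrm{Pa}(\mathbf B)$. Moreover, $\mathbf C\leftrightarrow\mathbf A$ implies $\mathbf C\leftrightarrow\mathbf B$ or $\mathbf C\rightsquigarrow\mathbf B$.*

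**Proof.** We use Lemma A.1 throughout.

(a) In a witness for $\mathbf A\to\mathbf B$, replace the last node by $A$. This gives a witness for $A\to B$.

(b) Let $Z\ast\!\!\to K_1\leftrightarrow\dots\leftrightarrow K_k=A$ be a shortest witness for $A\to B$ in $L$. Its first edge is not undirected in $\mathcal G$. For $k=1$ this is the hypothesis. For $k>1$ we would otherwise have $Z\leftrightarrow K_2$, giving a shorter witness.

No $K_i$ is in $\mathbf B$. For $k=1$, this would make $Z$ adjacent to $B$. For $k>1$, it would join a neighboring $K_j$ to $B$ by a bidirected edge. So $\mathbf A\neq\mathbf B$, and every $K_i$ is in $\mathrm{Pa}(\mathbf B)$.

Since $Z$ is not a descendant of $K_1$, it is neither in $\mathbf B$ nor a child of a node of $\mathbf B$. An edge from $Z$ into $\mathbf B$ would make $Z$ adjacent to $B$. Hence the path is a witness for $\mathbf A\to\mathbf B$.

(c) Let $Z\ast\!\!\to A$ be in $\mathcal G$. Since $Z$ is not a descendant of $A$, it is neither in $\mathbf B$ nor a child of a node of $\mathbf B$. The edge $\mathbf A\to\mathbf B$ is weak, so $Z$ is adjacent to a node of $\mathbf B$, and therefore $Z\ast\!\!\to B$. If $Z\to A$, this edge is directed because $L$ is ancestral.

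Suppose instead that $Z\leftrightarrow A$ and $Z\to B$, where $Z\in\mathbf C$. A witness for $\mathbf C\to\mathbf B$ can be taken to end at $Z$. Extending it by $Z\leftrightarrow A$ would give a witness for $\mathbf A\to\mathbf B$. So $\mathbf C\rightsquigarrow\mathbf B$. ∎

**Lemma C.2.** *Every $G_0\in[\mathcal G]$ is a subgraph of a graph $G$ that consists of a completion $L$ and some bows, and has the following properties.*

(a) *No inducing path of $G$ joins two nodes that are nonadjacent in $L$.*

(b) *If $A\to B$ is in $L$, and an inducing path of $G$ between $A$ and $B$ points into $A$, then $A\to B$ is invisible in $L$.*

**Proof.** By Lemma A.2, some completion $L$ contains the directed edges of the MAG of $G_0$, and hence those of $G_0$. Nodes that are adjacent in $G_0$ are adjacent in $L$. So $G=G_0\cup L$ has the stated form.

(a) Suppose that an inducing path of $G$ joins nonadjacent nodes $X$ and $Y$. Let $\mathbf W$ be the set of their ancestors in $L$. Replace each edge of $L$ on the path by an inducing path of $G_0$ with the same endpoints.

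An inducing path points into an endpoint unless that endpoint is an ancestor of the other one. So the replacement keeps all arrowheads, and gives a collider walk of $G_0$ inside $\mathbf W$. Thus $X$ and $Y$ are m-connected given $\mathbf W\setminus\{X,Y\}$ in $G_0$. This contradicts Lemma A.5, because $G_0$ and $L$ have the same m-separations.

(b) A witness for $A\to B$ followed by the inducing path would contradict (a). ∎

**Lemma C.3** (cf. Zhang, 2008a, Lemma 10). *If $A\to B$ is invisible in a completion $L$, then adding $A\leftrightarrow B$ to $L$ gives a member of $[\mathcal G]$.*

**Proof.** Ancestors are unchanged, so it suffices to exclude an inducing path between nonadjacent nodes. Such a path would use the new edge. Write it as $K_0,\dots,K_k=A,B,\dots$, where $k\ge0$.

If every $K_i$ is a parent of $B$, replace the part up to $B$ by $K_0\to B$. Otherwise, let $K_j$ be the last one that is not a parent of $B$. It is adjacent to $B$ by invisibility. It is not a child of $B$, since $K_j\ast\!\!\to K_{j+1}\to B$. So $K_j\leftrightarrow B$, and we use this edge as a shortcut. In both cases, we obtain an inducing path of the MAG $L$ between nonadjacent nodes, a contradiction. ∎

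**Lemma C.4.** *Let $G$ and $L$ be as in Lemma C.2, and let $V\in\mathbf C$ have no child in $\mathbf C$. Let $\mathbf T$ and $\mathbf T'$ be the districts of $V$ in $G[\mathbf C]$ and $L[\mathbf C]$. Then each $A\in\mathbf T$ has a directed path to $\mathbf T'$, possibly of length zero, that lies in $\mathbf T$ and consists of edges invisible in $L$.*

**Proof.** By acyclicity, it suffices to find an invisible edge from each $A\in\mathbf T\setminus\mathbf T'$ to a node of $\mathbf T$. Take a shortest bidirected path from $A$ to $V$ in $G[\mathbf C]$. It contains a bow. Choose a bow on it whose head $B$ is latest in a topological order. Starting at the other end of this bow, follow the path away from $B$ for as long as the nodes are parents of $B$.

Suppose that we step from a parent $K'$ of $B$ to a node $K$ that is not a parent. The subpath from $K$ to $B$ is inducing, so $K$ and $B$ are adjacent in $L$. If $B\to K$, then $K'$ is an ancestor of $K$. So $K'\leftrightarrow K$ is a bow with a later head, which is impossible. Hence $K\leftrightarrow B$, and this edge shortens the path, which is also impossible.

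We therefore reach an endpoint, and it is a parent of $B$. It is not $V$, so it is $A$. The subpath from $A$ to $B$ is inducing and points into $A$. By Lemma C.2(b), $A\to B$ is invisible. ∎

**Lemma C.5.** *Let $\mathbf C$ be closed, and let $\mathbf F$ be a district of $\mathcal H[\mathbf C]$. In every model compatible with a member of $[\mathcal G]$, we have $q_{\mathbf C,\mathbf B}=q_{\mathbf F^\circ,\mathbf B}$ for all buckets $\mathbf B\subseteq\mathbf F^\circ$.*

**Proof.** We first show that $\mathbf F^\circ$ is a union of districts of $\mathcal H[\mathbf C]$. Let $\mathbf A'\leftrightarrow\mathbf A$, with $\mathbf A'\subseteq\mathbf C$ and $\mathbf A\subseteq\mathbf F^\circ$. We show $\mathbf A'\subseteq\mathbf F^\circ$ by induction on the length of a shortest weak path from $\mathbf A$ to $\mathbf F$.

The case of length zero is clear. Otherwise, let $\mathbf A\rightsquigarrow\mathbf A''$ be the first edge of that path. By Lemma C.1(c), either $\mathbf A'\rightsquigarrow\mathbf A''$ or $\mathbf A'\leftrightarrow\mathbf A''$. The claim follows from closedness in the first case, and by induction in the second.

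Now take $G$ and $L$ from Lemma C.2, refine the order of the buckets to a topological order of $L$, and let $V\in\mathbf F^\circ$. The district of $V$ in $L[\mathbf C_{\le V}]$ lies in $\mathbf F^\circ$. By Lemmas C.4 and C.1(a), so does its district in $G[\mathbf C_{\le V}]$. Hence $V$ has the same district in $G[\mathbf C_{\le V}]$ and in $G[\mathbf F^\circ_{\le V}]$. Apply Lemma A.4 and multiply over $V\in\mathbf B$. ∎

**Lemma C.6.** *Algorithm 1 succeeds for all districts of $\mathcal H[\mathbf D]$ if and only if (C5) holds. Its output is correct in every model compatible with a member of $[\mathcal G]$.*

**Proof.** The set $\mathbf C$ remains closed and contains $\mathbf S$. Line 2 is valid by Lemmas C.2 and A.4, and line 3 by Lemma C.5. A set that violates (C5) for $\mathbf S$ remains inside $\mathbf F$ in every round, so it makes the algorithm fail.

Conversely, at termination $\mathbf C=\mathbf F^\circ$, and all buckets of $\mathbf C$ are ancestors of $\mathbf S$ in $\mathcal H[\mathbf C]$. So each bucket of $\mathbf F\setminus\mathbf S$ has a child in $\mathbf F^\circ$. Applying Lemma C.1(c) along a weak path shows that it has a child in $\mathbf F$. If $\mathbf F\ne\mathbf S$, then $\mathbf F$ violates (C5). ∎

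The next lemma proves necessity in Theorem 3.5, and with it Proposition 3.2 for PAGs.

**Lemma C.7.** *If a query is identifiable in a PAG, then (C1)–(C5) hold.*

**Proof.** We use only that no obstruction from Lemma B.2 occurs in a completion, or in a completion with a bow added on one invisible edge (Lemma C.3). We say that two worlds *agree* on a set if they give the same labels to its nodes.

*Step 1. Let $(B,w)$ be active in a completion $L$. Let $A\to B$ be an edge of $L$ whose buckets satisfy $\mathbf A=\mathbf B$ or $\mathbf A\rightsquigarrow\mathbf B$. Then $w'=r(A,w)$ is a world, and $w$ and $w'$ agree on $\mathrm{Pa}(\mathbf A)$.*

Let $\mathbf W$ consist of $B$ and the nodes that are not descendants of $B$ in $L$. Take a completion $L''$ in which $A$ has no parent in $\mathbf A$. Orient the undirected edges inside $\mathbf W$ as in $L''$, and all others as in $L$.

No directed edge of $L$ enters $\mathbf W$ from outside. So these orientations create no cycle and no unshielded collider, and the result is a completion. It contains the route from $(B,w)$ and the edge $A\to B$, which is invisible by Lemma C.1(b). Add the bow $A\leftrightarrow B$.

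If $r(A,w)$ were a constant, we would have obstruction (ii) with $\mathbf T=\{B\}$ and $\mathbf F=\{A,B\}$. A disagreement on $\mathrm{Pa}(\mathbf A)$ would give obstruction (i). In particular, Step 1 proves (C1).

*Step 2. Each bucket $\mathbf B\subseteq\mathbf D$ satisfies (C2) and contains the node of a direct pair.* Here a pair is *direct* if it starts a route that uses only directed edges of $\mathcal G$. A direct pair is active in every completion.

Use backward induction over the buckets. Let $(V,w)$, $V\in\mathbf B$, start a route in a completion $L$. Let $(E,w_E)$ be the last pair of this route in $\mathbf B$. By Step 1, $w$ and $w_E$ agree on $\mathrm{Pa}(\mathbf B)$.

Either $(E,w_E)$ is in the query, or $E$ has label $\star$ at a later bucket. In the second case, the induction hypothesis gives a direct pair in that bucket which also gives $E$ the label $\star$. In both cases, there is a direct pair $(E,u)$. By obstruction (i) with $k=1$ in $L$, the worlds $u$ and $w_E$ agree on $\mathrm{Pa}(\mathbf B)$.

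It remains to compare two direct pairs $(E,u)$ and $(E',u')$ in $\mathbf B$. Take a completion in which $E$ has no parent in $\mathbf B$. A shortest path from $E$ to $E'$ inside $\mathbf B$ is unshielded and starts out of $E$, so it is directed.

By Step 1, the route from $(E',u')$ extends backward along this path to a pair $(E,u'')$, where $u''$ agrees with $u'$ on $\mathrm{Pa}(\mathbf B)$. By obstruction (i) with $k=1$, $u''$ also agrees with $u$ there. This proves (C2) for $\mathbf B$.

*Step 3.* For each $\mathbf B\subseteq\mathbf D$, choose a direct pair, and call its node the *representative* of $\mathbf B$. Fix any completion. Condition (C3) follows by applying Step 1 to each edge from $\mathbf A$ to the representative of $\mathbf B$.

For (C4), recall that $\mathbf B\leftrightarrow\mathbf B'$ makes all edges between these two buckets present and bidirected. If two buckets of $\mathbf S$ give different labels to some $Z\notin\mathbf S$, a path of representatives gives obstruction (i).

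Suppose instead that $Z\in\mathbf S$ has a constant label at $\mathbf B\subseteq\mathbf S$. Take a bidirected path in $\mathcal H[\mathbf S]$ from the bucket of $Z$ to $\mathbf B$. Let $\mathbf T$ consist of the representatives of its buckets other than the first. Then $\mathbf T$ and $\mathbf T\cup\{Z\}$ give obstruction (ii), with $h(Z)$ the representative of $\mathbf B$.

Finally, suppose that $\mathbf S\subsetneq\mathbf F$ violate (C5). Let $\mathbf T$ consist of the representatives of the buckets of $\mathbf S$. For each other bucket $\mathbf A$ of $\mathbf F$, choose a child $\mathbf A'$ in $\mathbf F$ and a node $A\in\mathbf A\cap\mathrm{Pa}(\mathbf A')$. Let $h(A)$ be the node chosen in $\mathbf A'$, which is its representative if $\mathbf A'\subseteq\mathbf S$.

These nodes together with $\mathbf T$ are bidirected-connected. Since $\mathbf S$ is a district of $\mathcal H[\mathbf D]$, some bucket of $\mathbf F$ lies outside $\mathbf D$, and its chosen node is not active. So the recursion in obstruction (ii) reaches a constant, a contradiction. ∎

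## D PROOFS FOR SECTION 3.4

**Proof of Theorem 3.6.** *Fixed depth.* Consider a route in a completion $L$. Its world changes at most $\delta$ times, so the nodes where it changes split it into at most $\delta+1$ segments. The interior nodes of a segment are unassigned in the world of its last pair. Replace each segment by a shortest directed path of $L$ with the same endpoints and this property. The result is a route with the same first pair.

Each new segment is unshielded. All completions have the same unshielded colliders. Hence a completion that contains the first edge of a segment contains the whole segment. So every possibly active pair, together with any cut edge into it, appears in all completions that contain a suitable set of at most $\delta+2$ orientations.

There are $O(n^{2\delta+4})$ such sets. For each one, the algorithm of Meek (1995) finds a completion containing it, or reports that none exists. For a PAG, we apply that algorithm to the chordal undirected part.

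A search over node–world pairs in these completions decides (C1) and (C2), and gives $\mathbf D$ and $\lambda$. Weak edges are found by graph search, after which (C3) and (C4) are checked directly. Condition (C5) is decided by the graph operations of Algorithm 1.

*Membership in coNP.* For an MPDAG, at most two completions certify a violation of (C1) or (C2). For a PAG, the proof of Lemma C.7 gives a certificate that can be checked in polynomial time: a completion, at most one bow, and an obstruction.

*Hardness.* Let $K$ be an undirected graph with $k$ vertices. Let $\mathcal G$ be the complete undirected CPDAG or PAG on these vertices and two further nodes $Y$ and $Z$. It has a single bucket, so only (C1) can fail. Its completions correspond to all total orders of the nodes. Define the following worlds.

- The world $o$ makes no assignments.
- For each vertex $A$ of $K$, the world $w_{A,k}$ assigns a constant to $Z$, leaves $A$ unassigned, and assigns $o$ to all other nodes.
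- For $i<k$, the world $w_{A,i}$ assigns $w_{B,i+1}$ to each neighbor $B$ of $A$ in $K$, leaves $A$ unassigned, and assigns $o$ to all other nodes.
- The world $u$ assigns $w_{A,1}$ to each vertex $A$ of $K$, and assigns $o$ to $Z$.

The query is $(Y,u)$. Tracing a route back from the query, once it reaches $o$ it stays there and meets no constant. Hence an edge is cut exactly when the completion contains a path $Z\to A_k\to\dots\to A_1\to Y$ in which consecutive $A_i$ are neighbors in $K$.

By acyclicity, the $A_i$ are distinct, so they form a Hamiltonian path of $K$. Conversely, every Hamiltonian path gives such a completion. Thus the query is identifiable if and only if $K$ has no Hamiltonian path. ∎

## References

Avin, C., Shpitser, I., and Pearl, J. (2005). Identifiability of path-specific effects. *IJCAI*.

Chen, L. and Mooij, J. M. (2026). Complete causal identification from ancestral graphs under selection bias. arXiv:2603.26301.

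Chickering, D. M. (1995). A transformational characterization of equivalent Bayesian network structures. *UAI*.

Correa, J., Lee, S., and Bareinboim, E. (2021). Nested counterfactual identification from arbitrary surrogate experiments. *NeurIPS*.

Jaber, A., Ribeiro, A., Zhang, J., and Bareinboim, E. (2022). Causal identification under Markov equivalence: calculus, algorithm, and completeness. *NeurIPS*.

Jaber, A., Zhang, J., and Bareinboim, E. (2018). Causal identification under Markov equivalence. *UAI*.

Jaber, A., Zhang, J., and Bareinboim, E. (2019). Causal identification under Markov equivalence: completeness results. *ICML*.

LaPlante, S. and Perković, E. (2025). Identifying conditional causal effects in MPDAGs. Preprint.

Malinsky, D., Shpitser, I., and Richardson, T. (2019). A potential outcomes calculus for identifying conditional path-specific effects. *AISTATS*.

Meek, C. (1995). Causal inference and causal explanation with background knowledge. *UAI*.

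Pearl, J. (2001). Direct and indirect effects. *UAI*.

Perković, E. (2020). Identifying causal effects in maximally oriented partially directed acyclic graphs. *UAI*.

Richardson, T. and Spirtes, P. (2002). Ancestral graph Markov models. *Annals of Statistics*, 30.

Rossetto, E. and Antonucci, A. (2026). Partial identification under causal orders by linear programming. arXiv:2608.24427.

Shpitser, I. (2013). Counterfactual graphical models for longitudinal mediation analysis with unobserved confounding. *Cognitive Science*, 37.

Shpitser, I. and Pearl, J. (2006). Identification of joint interventional distributions in recursive semi-Markovian causal models. *AAAI*.

Shpitser, I. and Pearl, J. (2008). Complete identification methods for the causal hierarchy. *JMLR*, 9.

Shpitser, I. and Tchetgen Tchetgen, E. (2016). Causal inference with a graphical hierarchy of interventions. *Annals of Statistics*, 44.

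Teh, K. Z. (2026). Transporting causal effects across domains under Markov equivalence. arXiv:2612.07880.

Tian, J. and Pearl, J. (2002). A general identification condition for causal effects. *AAAI*.

Yang, H., Ejaz, A., Pan, Y., and Bareinboim, E. A characterization of latent variable causal models consistent with observational data. Report R-153, Causal Artificial Intelligence Lab, Columbia University.

Zhang, J. (2006). *Causal Inference and Reasoning in Causally Insufficient Systems*. PhD thesis, Carnegie Mellon University.

Zhang, J. (2008a). Causal reasoning with ancestral graphs. *JMLR*, 9.

Zhang, J. (2008b). On the completeness of orientation rules for causal discovery in the presence of latent confounders and selection bias. *Artificial Intelligence*, 172.

Zhang, J. and Spirtes, P. (2005). A transformational characterization of Markov equivalence for directed acyclic graphs with latent variables. *UAI*.

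Zuo, A., Wei, S., Liu, T., Han, B., Zhang, K., and Gong, M. (2022). Counterfactual fairness with partially known causal graph. *NeurIPS*.
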